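\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}

\title{Thin subgroups commensurable with the figure-eight knot group, via four reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\ad}{ad}
\def\R{{\bf R}}
\def\Q{{\bf Q}}
\def\Z{{\bf Z}}
\def\HH{{\bf H}}
\def\OO{{\cal O}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short, elementary proof of the theorem of Ballas and Long that finite index subgroups of the figure-eight knot group occur as thin subgroups of infinitely many lattices in $\SL(4,\R)$.
\end{abstract}

\section{Introduction.}

A subgroup of a lattice in a semisimple Lie group $G$ is \emph{thin}, in Sarnak's terminology \cite{Sa}, when it is Zariski dense in $G$ and yet has infinite index in the lattice. Free examples are plentiful, but freely indecomposable ones are harder to find. Ballas and Long \cite{BL1} found some among the finite index subgroups of the figure-eight knot group. This note reproves their theorem by an argument that can be checked entirely by hand.

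The lattices are as follows. For a square-free integer $d>1$, let $L_d=\Q(\sqrt d)\subset\R$, with ring of integers $\OO_{L_d}$ and non-trivial automorphism $\tau_d$. For a matrix or column vector $A$ over $L_d$, write $A^*=\tau_d(A)^T$.

\begin{theorem}[see {\cite[\S 6.8]{Mo}}]\label{lattice}
If $J$ is a diagonal $4\times4$ integer matrix with $\det J\neq0$, then
$$\SU(J,\OO_{L_d},\tau_d)=\{A\in\SL(4,\OO_{L_d}) \mid A^*JA=J\}$$
is a lattice in $\SL(4,\R)$.
\end{theorem}

Given $d$, fix a solution of Pell's equation $p^2-dq^2=1$ in positive integers, and put
$$u=p+q\sqrt d,\qquad J_d=\diag(1,1,1,1-4p).$$
Thus $u>1$, $\tau_d(u)=u^{-1}$ and $u+u^{-1}=2p$. We prove the following.

\begin{theorem}[Ballas--Long {\cite[Theorem 1.2]{BL1}}]\label{main}
Let $\Gamma$ be the figure-eight knot group. For each square-free $d>1$ there are a finite index subgroup $H_d<\Gamma$ and a faithful representation
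$$r_d:H_d\longrightarrow\SU(J_d,\OO_{L_d},\tau_d)$$
whose image is Zariski dense in $\SL(4,\R)$.
\end{theorem}

The statement in \cite{BL1} leaves the diagonal form $J_d$ unspecified. Ours is explicit, and we do not claim that it is equivalent to the one their construction produces.

The image of $r_d$ is thin. Indeed, the matrices $\diag(u^{n_1},\dots,u^{n_4})$ with $\sum n_i=0$ form a copy of $\Z^3$ in the lattice, so every finite index subgroup of the lattice contains a $\Z^3$, and the Kleinian group $\Gamma$ contains none. Also, different values of $d$ give lattices which are incommensurable, even up to conjugacy. For any finite index subgroup contains $\diag(z,z,z,z^{-3})$ for some power $z>1$ of $u$. The trace of this matrix differs from its Galois conjugate by $\pm(z-z^{-1})^3\neq0$, so the traces of the subgroup generate $L_d$.

The proof in \cite{BL1} starts from a curve of representations of $\Gamma$ found by Ballas and by Thistlethwaite. It obtains integrality by a computer calculation, faithfulness from the deformation theory of cusped convex projective manifolds, and density from limit sets and work of Benoist. A later construction by bending \cite{BL2} handles all arithmetic lattices of orthogonal type in $\SO(n,1)$, and again rests on convex projective geometry. We instead replace $\Gamma$ by a commensurable reflection group. Beyond Theorem \ref{lattice} and basic Lie theory, we quote only the two classical facts of hyperbolic geometry stated at the start of \S\ref{construction}.

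Several of the ideas are borrowed. Specializing a parameter at a unit of norm one to land in a unitary lattice is taken from \cite{BL1}. Zariski dense groups of integer matrices generated by reflections go back to Kac and Vinberg \cite{KV}, and Douba \cite{Do} used reflection representations at real quadratic units to get thin subgroups of orthogonal lattices. Projective deformations of tetrahedral reflection groups appear in work of Benoist \cite{Be}, and were applied to cusped manifolds built from regular ideal tetrahedra by Ballas, Danciger and Lee \cite{BDL}. Our Theorem \ref{injective} is a case of the Tits--Vinberg theorem \cite{Vi}, and Theorem \ref{dense} is a case of a theorem of Audibert, Douba, Lee and Marquis \cite{ADLM}; we prove both directly. The contribution of this note is a choice of four reflections which are visibly unitary for a diagonal form, and for which density follows from one conjugation of one diagonal matrix.

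We construct $r_d$ in \S\ref{construction}, show that it is faithful in \S\ref{faithful}, and show that it has Zariski dense image in \S\ref{zariski}. The generators are written out in Appendix \ref{matrices}.

\section{Constructing $r_d$.}\label{construction}

We use two standard facts. First, the figure-eight knot complement is a complete orientable hyperbolic manifold $\HH^3/\Gamma$, obtained by gluing the faces of two regular ideal tetrahedra by isometries \cite[Chapters 3 and 4]{Th}. Second, a regular ideal tetrahedron $T$ has dihedral angles $\pi/3$, so by Poincar\'e's theorem \cite[\S 7.1]{Ra} the reflections in its faces generate a group with presentation
$$W=\langle s_1,s_2,s_3,s_4 \mid s_i^2=1,\ (s_is_j)^3=1 \text{ for } i\neq j\rangle.$$
We take $T$ to be a lift of one of the two tetrahedra.

\begin{lemma}\label{commensurable}
The group $\Gamma\cap W$ has finite index in both $\Gamma$ and $W$.
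\end{lemma}

\begin{proof}
The lifts of the two tetrahedra tile $\HH^3$. An ideal triangle is a face of just one regular ideal tetrahedron on each side, so adjacent tiles are mirror images in their common face. Hence the tiles are exactly the $wT$ with $w\in W$. Thus $\Gamma$ and $W$ both lie in the symmetry group of the tiling, and have finitely many orbits of tiles. As the stabilizer of a tile is finite, both have finite index in that symmetry group.
\end{proof}

From now on we drop the subscripts from $L$, $\OO$, $\tau$ and $J$. Give $L^4$ the Hermitian form $\langle x,y\rangle=x^*Jy$, let $e_1,\dots,e_4$ be the standard basis, and set
$$v_1=e_1-ue_2,\quad v_2=e_2-ue_3,\quad v_3=e_3-ue_1,\quad v_4=\frac{e_1+e_2+e_3+e_4}{1-u}.$$
These vectors have determinant $(1-u^3)/(1-u)\neq0$, so they are a basis of $L^4$ and of $\R^4$. Using $(1-u)(1-u^{-1})=2-2p$ for the last diagonal entry, we find
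\begin{equation}\label{gram}
\big(\langle v_i,v_j\rangle\big)=
\begin{pmatrix}
2&-u^{-1}&-u&-u^{-1}\\
-u&2&-u^{-1}&-u^{-1}\\
-u^{-1}&-u&2&-u^{-1}\\
-u&-u&-u&2
\end{pmatrix}.
\end{equation}
Let $R_i=I-v_iv_i^*J$, so that $R_ix=x-\langle v_i,x\rangle v_i$ for $x\in L^4$. Since $\langle v_i,v_i\rangle=2$, this reflection negates $v_i$ and fixes $v_i^\perp$ pointwise. It is therefore an involution of determinant $-1$ preserving the form.

For $i\neq j$, put $a=-\langle v_j,v_i\rangle$. By (\ref{gram}), $a=u^{\pm1}$ and $\langle v_i,v_j\rangle=-a^{-1}$. Hence
\begin{equation}\label{key}
R_jv_i=v_i+av_j,\qquad R_iR_jv_i=av_j,\qquad a>0.
\end{equation}

\begin{lemma}
The assignment $s_i\mapsto R_i$ defines a representation $\rho:W\to\GL(4,L)$.
\end{lemma}

\begin{proof}
By (\ref{key}), the isometry $R_iR_j$ carries the line $Lv_i$ to the line $Lv_j$, so it conjugates $R_i$ to $R_j$. That is, $R_iR_jR_iR_jR_i=R_j$, or $(R_iR_j)^3=I$.
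\end{proof}

\begin{theorem}\label{integral}
There is a subgroup $H_d$, of finite index in both $\Gamma$ and $W$, such that $\rho(H_d)<\SU(J,\OO,\tau)$.
\end{theorem}

\begin{proof}
The entries of (\ref{gram}) lie in $\OO$, so $\rho(W)$ preserves $\Lambda=\OO v_1+\dots+\OO v_4$. Choose an integer $n>0$ with $n\Lambda\subset\OO^4\subset n^{-1}\Lambda$, and let $W_0$ be the kernel of the action of $W$ on the finite group $n^{-1}\Lambda/n\Lambda$. For $w\in W_0$ and $x\in\OO^4$ we have $\rho(w)x\in x+n\Lambda\subset\OO^4$, so $\rho(w)$ has entries in $\OO$.

Put $H_d=\Gamma\cap W_0$. It has finite index in $\Gamma$ and in $W$ by Lemma \ref{commensurable}. Its elements preserve the orientation of $\HH^3$, so they are even words in the $s_i$ and their images have determinant $1$. All of $\rho(W)$ preserves $J$.
\end{proof}

We define $r_d$ to be the restriction of $\rho$ to $H_d$.

\section{Positivity considerations: $r_d$ is faithful.}\label{faithful}

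The argument is the usual one with positive roots (compare \cite[\S 5.4]{Hu}), which is especially short when every $s_is_j$ has order three. Let $\ell$ be word length in the generators $s_i$, and let $C\subset\R^4$ be the cone of non-negative linear combinations of $v_1,\dots,v_4$.

\begin{lemma}\label{positive}
If $\ell(ws_i)\geq\ell(w)$, then $\rho(w)v_i\in C$.
\end{lemma}

\begin{proof}
We induct on $\ell(w)$, the case $w=1$ being clear. Write $w=w's_j$ with $\ell(w')=\ell(w)-1$. The hypothesis forces $j\neq i$, and $\rho(w')v_j\in C$ by induction.

If $\ell(w's_i)\geq\ell(w')$, then also $\rho(w')v_i\in C$ by induction, and (\ref{key}) gives
$$\rho(w)v_i=\rho(w')v_i+a\,\rho(w')v_j\in C.$$

Otherwise $w=w''s_is_j$ with $\ell(w'')=\ell(w)-2$. Since $s_is_js_i=s_js_is_j$, we have $ws_i=(w''s_j)s_is_j$, and so
$$\ell(w''s_j)\geq\ell(ws_i)-2\geq\ell(w'').$$
By (\ref{key}) and induction, $\rho(w)v_i=a\,\rho(w'')v_j\in C$.
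\end{proof}

\begin{theorem}\label{injective}
The representation $\rho$, and hence $r_d$, is faithful.
\end{theorem}

\begin{proof}
Given $w\neq1$, write $w=w's_j$ with $\ell(w')<\ell(w)$. By Lemma \ref{positive}, $\rho(w)v_j=-\rho(w')v_j$ lies in $-C$. The $v_i$ are a basis, so $v_j\notin-C$. Hence $\rho(w)\neq I$.
\end{proof}

\section{Zariski denseness.}\label{zariski}

The plan is to find a diagonal matrix in the Lie algebra of the Zariski closure, and to conjugate it by $R_4$.

\begin{theorem}\label{dense}
The group $r_d(H_d)$ is Zariski dense in $\SL(4,\R)$.
\end{theorem}

\begin{proof}
Let $G$ be the Zariski closure of $\rho(W)$ in $\GL(4,\R)$, and $\mathfrak g$ its Lie algebra. The closure of $r_d(H_d)$ has finite index in $G$, so it has the same Lie algebra. Since $\SL(4,\R)$ is connected, it suffices to show that $\mathfrak g\supset\mathfrak{sl}(4,\R)$.

The reflections $R_1,R_2,R_3$ make the exchanges $e_1\leftrightarrow ue_2$, $e_2\leftrightarrow ue_3$ and $e_3\leftrightarrow ue_1$ respectively, and each fixes the other two standard basis vectors. So $\rho(W)$ contains
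$$A=R_3R_1R_2R_1=\diag(u^3,1,u^{-3},1),\qquad B=R_1AR_1=\diag(1,u^3,u^{-3},1).$$
Put $D(t)=\diag(t,t^3,t^{-4},1)$. Then $D(u^{3m})=(AB^3)^m\in\rho(W)$ for all $m\in\Z$. If a polynomial $f$ vanishes on $\rho(W)$, the Laurent polynomial $f(D(t))$ therefore has infinitely many zeros, and so is identically zero. Thus $D(t)\in G$ for all $t\neq0$, and differentiating at $t=1$ gives
$$X=\diag(x_1,x_2,x_3,x_4)=\diag(1,3,-4,0)\in\mathfrak g.$$

Since $R_4\in G$, the matrix $Y=R_4XR_4^{-1}$ also lies in $\mathfrak g$. Write $R_4=I-P$, where $P=v_4v_4^*J$. No entry of $P$ is zero, and $PXP=0$ because
$$v_4^*JXv_4=\frac{1+3-4+0}{2-2p}=0.$$
Hence $Y=X-XP-PX$, and for $i\neq j$ we have
$$Y_{ij}=-(x_i+x_j)P_{ij}\neq0.$$

Now $\ad X$ kills diagonal matrices and multiplies the matrix unit $E_{ij}$ by $x_i-x_j$. For $i\neq j$ these twelve eigenvalues are
$$\pm1,\ \pm2,\ \pm3,\ \pm4,\ \pm5,\ \pm7,$$
which are distinct and non-zero. As $\mathfrak g$ is invariant under $\ad X$, it contains each eigencomponent $Y_{ij}E_{ij}$ of $Y$. So $\mathfrak g$ contains every $E_{ij}$ with $i\neq j$, and these generate $\mathfrak{sl}(4,\R)$.
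\end{proof}

Theorems \ref{integral}, \ref{injective} and \ref{dense} together prove Theorem \ref{main}.

\medskip\noindent
{\bf Remark.} The Zariski closures of general irreducible linear reflection groups are determined in \cite[Theorem 1.1]{ADLM}, which extends work of Benoist and de la Harpe \cite{BH}. That theorem would also give Theorem \ref{dense}, since (\ref{gram}) is invertible and not symmetrizable. The general theory can be avoided here because $s_1,s_2,s_3$ generate the stabilizer of an ideal vertex of $T$, and $\rho$ sends the translations in this stabilizer to diagonal matrices.

\appendix
\section{The matrices.}\label{matrices}

With $u=p+q\sqrt d$ and $p^2-dq^2=1$, the generators of $\rho(W)$ are
$$R_1=\begin{pmatrix}0&u^{-1}&0&0\\u&0&0&0\\0&0&1&0\\0&0&0&1\end{pmatrix},\qquad
R_2=\begin{pmatrix}1&0&0&0\\0&0&u^{-1}&0\\0&u&0&0\\0&0&0&1\end{pmatrix},$$
$$R_3=\begin{pmatrix}0&0&u&0\\0&1&0&0\\u^{-1}&0&0&0\\0&0&0&1\end{pmatrix},\qquad
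R_4=I+\frac{1}{2p-2}\begin{pmatrix}1&1&1&1-4p\\1&1&1&1-4p\\1&1&1&1-4p\\1&1&1&1-4p\end{pmatrix}.$$
For example, when $d=3$ one may take $u=2+\sqrt3$ and $J_3=\diag(1,1,1,-7)$.

\end{document}
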